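\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,xspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SAMP}{\textsf{SAMP}\xspace}
\newcommand{\EVAL}{\textsf{EVAL}\xspace}
\newcommand{\CEVAL}{\textsf{CEVAL}\xspace}
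\newcommand{\COND}{\textsf{COND}\xspace}
\newcommand{\PCOND}{\textsf{PAIRCOND}\xspace}
\newcommand{\ICOND}{\textsf{INTCOND}\xspace}
\newcommand{\accept}{\textsf{ACCEPT}\xspace}
\newcommand{\reject}{\textsf{REJECT}\xspace}

\title{\textsc{Where Stronger Oracles Stop Helping}\\
{\large (Testing monotonicity of distributions over posets)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the line and on the hypercube, conditional or evaluation queries make monotonicity of a distribution testable with at most polylogarithmically many queries. We show that this fails on general partial orders. For every large $N$ there is a poset on $N$ elements on which testing monotonicity takes $N^{\Omega(1)}$ queries. This holds even for adaptive testers that can draw samples, condition on pairs, and evaluate both the mass function and the cumulative distribution function exactly. To our knowledge, earlier lower bounds in these models were at most polylogarithmic. The poset is a point--line incidence structure built from algebraic geometry codes. We complement the lower bound with an $\tilde O(\sqrt N)$-query tester for every poset. We also disprove a conjecture of Canonne (2015), by showing that on the line $[n]$ the complexity with evaluation queries alone is $\Theta(\log n/\log\log n)$.
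\end{abstract}

\tableofcontents

\section{Introduction}

Many hypotheses about data say that one outcome is at least as likely as another. A machine with more defects is less likely to stay in service; a basket that contains another is bought less often. Comparisons of this kind form a partial order, and the hypothesis is that the distribution of the data is \emph{monotone} with respect to it. Testing this from independent samples is expensive. On a totally ordered domain of size $N$ it takes about $\sqrt N$ samples~\cite{BKR04,ADK15}, and on some posets it takes nearly $N$~\cite{BFRV11,AGP19}.

Canonne~\cite{Can15} showed that on the line this cost disappears when the tester has a little more access. With conditional samples, or with samples and the cumulative distribution function, a number of queries independent of the domain size is enough. That work set higher-dimensional posets aside. The hypercube was treated ten years later~\cite{CCR25}, and there too the number of queries is roughly logarithmic in the size of the domain.

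It is natural to hope for a general principle behind these results. Monotonicity is a conjunction of comparisons between two points, and the stronger oracles perform such comparisons directly. The order is known, and samples show where the mass lies. Can monotonicity then be tested with $\operatorname{polylog} N$, or at least $N^{o(1)}$, queries on every poset? We prove that it cannot.

\paragraph{Caveat.} Our lower bound covers every access model of~\cite{Can15} except conditioning on \emph{arbitrary} sets, where the question stays open. Its exponent is a very small absolute constant, which we have not tried to optimize.

\subsection{Results}

The models are recalled in Section~\ref{sec:prelim}. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all large $N$, there is a poset of height two on $N$ elements on which every $\frac1{16}$-tester for monotonicity with \SAMP, \EVAL and \CEVAL access makes at least $N^c$ queries. This holds for adaptive testers with two-sided error.
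\end{theorem}

The same follows for the Dual, \PCOND and \ICOND models, and for relative-error testing of Boolean functions (Section~\ref{sec:conseq}). In the other direction, the stronger oracles always beat the near-linear cost of plain sampling.

\begin{theorem}\label{thm:upper}
On every poset with $N$ elements, monotonicity can be tested with $\tilde O(\sqrt N/\eps^7)$ \PCOND queries, and hence also in the \COND, Dual and Cumulative Dual models.
\end{theorem}

Finally, we return to the line. For the \EVAL model, \cite{Can15} proves a non-adaptive lower bound of $\Omega((\log n)/\eps)$ and an adaptive one of $\Omega(\log n/\log\log n)$, and conjectures that the former holds for adaptive testers too. It is the latter bound that is tight.

\begin{theorem}\label{thm:eval}
Monotonicity on $[n]$ can be tested with
$O\big(\frac{\log n}{\log(2+\eps^2\log n)}+\frac1{\eps^2}\big)$
\EVAL queries, made in two rounds.
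\end{theorem}

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l|c|c|}\hline
\textsc{Domain}&\textsc{Model}&\textsc{Upper bound}&\textsc{Lower bound}\\\hline
Posets&\SAMP&$O(N)$&$\Omega(N/\log N)$ \cite{AGP19}\\\hline
Posets&\PCOND&\boldmath$\tilde O(\sqrt N)$&\boldmath$N^{\Omega(1)}$\\\hline
Posets&Dual, Cumulative Dual&\boldmath$\tilde O(\sqrt N)$&\boldmath$N^{\Omega(1)}$\\\hline
Posets&\COND&\boldmath$\tilde O(\sqrt N)$&$\Omega(\frac{\log N}{\log\log N})$ \cite{FLN02}\\\hline
Line&\EVAL&\boldmath$O(\frac{\log n}{\log\log n})$&$\Omega(\frac{\log n}{\log\log n})$ \cite{Can15}\\\hline
\end{tabular}
\caption{Bounds for a small fixed $\eps$, in the worst case over posets with $N$ elements and on the line $[n]$. Entries in bold are proved here.}
\end{table}

\subsection{Techniques}

In our poset, each maximal element is a ``line'' that sits above its $t$ ``points.'' A line can carry mass only if all its points do. We hide a set $U$ of points that are guaranteed to carry mass, and put mass only on lines that have exactly one point outside $U$. Whether the distribution is monotone is decided at these exceptional points. A tester that samples a line must then find one point among $t$.

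Two requirements pull against each other. First, the exceptional points must be as numerous as the points of $U$, or the violations would have negligible mass. So the lines must overlap heavily inside $U$, and $U$ must resemble a small \emph{Nikodym set} (see~\cite{LSW18}): through most points passes a line whose other points all lie in $U$. With only polynomially many lines available, such a set is highly structured. Second, a tester that holds one line must be unable to explore this structure. If it could find nearby points inside and outside $U$, it could hope to learn $U$ and read off the exceptional point.

We meet both requirements with a plane whose coordinates are codewords of length $m$ over a fixed field $\F_q$, multiplied coordinatewise. A point or a line of this plane has $m$ \emph{projections}, which are points or lines of $\F_q^2$. In each projection we hide one punctured line, and $U$ consists of the points whose projections hit unusually many of them. A typical point $y$ lands on the puncture in a constant fraction of the projections. By interpolation, some line through $y$ follows the hidden line in all those projections, which pushes its other points into $U$. This gives the first requirement.

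The second comes from the distance of the code. A point that is off a line is off it in most projections, so it is exponentially unlikely to be in $U$. A tester that steps off its line sees only noise. Taking many disjoint copies ensures that it never receives a second line from the same copy.

The bias in each projection is $q^{-2}$, so $q$ must stay fixed as $m$ grows. We also need products of codewords to have good distance. Algebraic geometry codes provide both, and have been used for this reason in secret sharing~\cite{CC06} and in PCPs~\cite{BKK16}. The device of making the two cases differ only in a correlation across hidden pairs is from Fischer et al.~\cite{FLN02}.

Theorem~\ref{thm:upper} applies the birthday argument of~\cite{FLN02} to a random level set. Theorem~\ref{thm:eval} uses a much coarser version of Birg\'e's partition~\cite{Bir87}. It is too coarse to approximate the distribution, but good enough for importance sampling.

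\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:prev} reviews earlier work. Theorems~\ref{thm:main}, \ref{thm:upper} and~\ref{thm:eval} are proved in Sections~\ref{sec:lb}, \ref{sec:cond} and~\ref{sec:eval}, which can be read independently.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\log$ is in base $2$. Let $(P,\preceq)$ be a poset with $N$ elements, known to the tester. Following~\cite{Can15}, \emph{monotone} means non-increasing: $x\preceq y$ implies $D(x)\ge D(y)$. The opposite convention amounts to reversing the order. Let $\M$ be the set of monotone distributions on $P$. A distribution $D$ is \emph{$\eps$-far} from monotone if $\dtv(D,\M)\ge\eps$, where $\dtv(D,D')=\frac12\|D-D'\|_1$. An \emph{$\eps$-tester} accepts each $D\in\M$, and rejects each $\eps$-far $D$, with probability at least $2/3$. Only oracle calls are counted.

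\paragraph{Models and access to the distributions.}
\SAMP returns an independent sample from $D$. On input $x$, \EVAL returns $D(x)$ and \CEVAL returns $\sum_{z\preceq x}D(z)$. The \emph{Dual} model provides \SAMP and \EVAL, and the \emph{Cumulative Dual} model~\cite{CR14} adds \CEVAL. (On the line, \CEVAL makes \EVAL redundant. On a poset we grant both.)

On input $S\subseteq P$, \COND~\cite{CFGM13,CRS15} returns a sample from $D$ conditioned on $S$. Any fixed convention may be used when $D(S)=0$. Besides $S=P$, the restriction \PCOND allows only sets of size two, and \ICOND allows only intervals $\{z:a\preceq z\preceq b\}$. A conditional query on $S$ can be simulated with $|S|$ \EVAL queries.

\paragraph{On monotone distributions.}
If $x_i\prec y_i$ are pairwise disjoint pairs, then the triangle inequality gives
\begin{equation}\label{eq:pairs}
\dtv(D,\M)\ge\tfrac12\sum_i\big(D(y_i)-D(x_i)\big).
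\end{equation}
For a converse we pass to level sets, as in~\cite{BRY14,FLN02}. For $A\subseteq P$, let $\dist(A)$ be the least value of $|A\triangle I|$ over down-closed sets $I$. Let $\nu(A)$ be the largest number of disjoint pairs $x\prec y$ with $x\notin A$ and $y\in A$.

\begin{lemma}\label{lem:level}
For every $A\subseteq P$ we have $\dist(A)\le2\nu(A)$. For every distribution $D$ and every $f\colon P\to[0,\infty)$,
\[
\dtv(D,\M)\le\|D-f\|_1+\int_0^\infty\dist(\{f>\tau\})\,d\tau .
\]
\end{lemma}
\begin{proof}
Delete the elements of a largest family of disjoint pairs, and take the down-closure of what remains of $A$. By maximality, it differs from $A$ only on deleted elements. This proves the first claim.

For the second, fix a nearest down-closed set $I_\tau$ for each level set $\{f>\tau\}$, and let $g=\int_0^\infty\mathbf 1_{I_\tau}d\tau$. Then $g$ is monotone and non-negative, and $\|f-g\|_1$ is at most the integral in the statement. If $g\neq0$, normalizing $g$ moves it by at most $\|D-g\|_1$, so $\dtv(D,\M)\le\|D-g\|_1$. If $g=0$, this inequality is trivial.
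\end{proof}

\paragraph{Other tools.}
We use Hoeffding's inequality: a sum of $m$ independent $[0,1]$-valued variables exceeds its mean by $\lambda m$ or more with probability at most $e^{-2\lambda^2m}$, and likewise for the lower tail. We also use one result from algebraic geometry.

\begin{theorem}[Garcia and Stichtenoth~\cite{GS96}]
For every prime power $\ell$ and every $n\ge1$, there is a function field over $\F_{\ell^2}$ with genus at most $\ell^n$ and at least $(\ell-1)\ell^n$ rational places.
\end{theorem}

All we need from it is the following family of codes. Products of words are taken coordinatewise.

\begin{fact}\label{fact:codes}
Let $q=2^{14}$, $n\ge1$, $m=100\cdot128^n$ and $g=m/100$. There are linear codes $C_k\subseteq\F_q^m$, for $0\le k<m$, such that:
\begin{enumerate}[(a),nosep]
\item a nonzero word of $C_k$ has at most $k$ zero coordinates;
\item $k+1-g\le\dim C_k\le k+1$;
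\item the restriction of $C_k$ to any set $I$ of at most $k+1-2g$ coordinates is onto $\F_q^I$;
\item if $u\in C_k$, $v\in C_{k'}$ and $k+k'<m$, then $uv\in C_{k+k'}$.
\end{enumerate}
\end{fact}
\begin{proof}
Take $\ell=128$, and choose distinct rational places $R_0,R_1,\dots,R_m$. Let $C_k$ consist of the evaluations at $R_1,\dots,R_m$ of the Riemann--Roch space $\mathcal L(kR_0)$. A nonzero function in this space has at most $k$ zeros, which gives (a) and shows that evaluation is injective. Pole orders add, which gives (d). Items (b) and (c) follow from the Riemann--Roch theorem (see~\cite[Chapters 1 and 2]{Sti09}). For (c), the divisor $kR_0-\sum_{i\in I}R_i$ has degree at least $2g-1$, so its space has codimension exactly $|I|$ in $\mathcal L(kR_0)$.
\end{proof}

\section{Previous work: Beyond the line}\label{sec:prev}

On the line, the $\operatorname{poly}(1/\eps)$ bound of~\cite{Can15} for \COND was improved by Narayanan~\cite{Nar21}. On the hypercube $\{0,1\}^d$, Chakrabarty et al.~\cite{CCR25} showed that $\tilde\Theta(d/\eps^2)$ subcube-conditional queries are necessary and sufficient. Their tester conditions only on pairs. Chen et al.~\cite{CDH25} studied the \emph{relative-error} model for Boolean functions, which is close to the Dual model for distributions that are uniform on their support. Their upper and lower bounds for the hypercube are polynomial in $d$.

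Distributions on general posets have been studied in the \SAMP model~\cite{BFRV11}, where $\Omega(N/\log N)$ samples are needed already for a matching~\cite{AGP19}. That poset is easy once pairs can be compared. For query access, the closest results concern functions, under the Hamming distance.

\begin{theorem}[\cite{FLN02}]
Monotonicity of functions on any poset can be tested with $O(\sqrt{N/\eps})$ queries. On some posets, for Boolean functions and a constant $\eps$, non-adaptive testers need $N^{\Omega(1/\log\log N)}$ queries. Hence adaptive testers need $\Omega(\log N/\log\log N)$.
\end{theorem}

The adaptive bound carries over to \COND. For a Boolean function $f$, conditional samples from the distribution proportional to $1+f$ can be produced by rejection sampling, with $O(1)$ expected queries to $f$ each. For real-valued functions, Yoshida~\cite{Yos26} recently proved a non-adaptive lower bound of $N^{1/2-o(1)}$.

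The lower bounds of~\cite{FLN02,Yos26} hide one matching among at most polynomially many. This secret has only $O(\log N)$ bits, and the function depends on it nearly everywhere, so the arguments are suited to non-adaptive testers. The secret in each of our copies also has $O(\log N)$ bits. The difference is that almost no query depends on it.

\section{With Cumulative Dual access}\label{sec:lb}

In this section we prove Theorem~\ref{thm:main}. Fix $q=2^{14}$ and a large $m$ as in Fact~\ref{fact:codes}, and set
\[
k=\frac m{16},\qquad \beta=\frac1{q^2},\qquad \mu=\frac{q-1}{q^2},\qquad \delta=e^{-\beta^2m/8}.
\]
Let $t$ be the largest power of $q$ with $t\le\delta^{-1/2}$. Thus $t=2^{\Theta(m)}$ and $t\delta\le1/t$.

\subsection{A plane over a code}

Let $\Omega=C_k$ and $H=C_{2k}$. By Fact~\ref{fact:codes}, $\dim\Omega\ge m/20$, and $\Omega$ restricts onto every set of at most $m/50$ coordinates. Fix a subspace $F\subseteq C_k$ with exactly $t$ elements.

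\begin{definition}
The set of \emph{points} is $\Y=F\times H$, and the set of \emph{lines} is $\X=\Omega\times H$. The line $x=(\omega,h)$ has \emph{slope} $\omega$ and consists of the $t$ points $(f,h+\omega f)$, for $f\in F$.

For $i\in[m]$, the $i$-th \emph{projection} of the point $y=(f,w)$ is $y_i=(f_i,w_i)\in\F_q^2$, with \emph{abscissa} $f_i$. That of the line $x$ is the affine line $x_i=\{(a,h_i+\omega_ia):a\in\F_q\}$.
\end{definition}

Lines are well defined because $\omega f\in H$. If $y\in x$, then $y_i\in x_i$ for all $i$.

\begin{lemma}\label{lem:plane}
\begin{enumerate}[(i),nosep]
\item Each point lies on exactly one line of each slope.
\item Two distinct points of a line have different abscissas in at least $15m/16$ projections.
\item If $z\notin x$, then $z_i\in x_i$ for at most $m/8$ indices $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The line of slope $\omega$ through $(f,w)$ has $h=w-\omega f$. Distinct points of a line have first components that differ by a nonzero word of $C_k$, which gives (ii). If $z=(f,w)$ is not on $x=(\omega,h)$, then $w-h-\omega f$ is a nonzero word of $C_{2k}$. Its zeros are exactly the indices with $z_i\in x_i$.
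\end{proof}

\subsection{A hidden set with many tangent lines}\label{sec:hidden}

The \emph{secret} is $\phi=(p_i,s_i)_{i\in[m]}$, where all $p_i\in\F_q^2$ and $s_i\in\F_q$ are independent and uniform. Let $G_i$ be the affine line through $p_i$ with slope $s_i$, with $p_i$ itself removed. By translation invariance, each element of $\F_q^2$ lies in $G_i$ with probability $\mu$. The hidden set is
\[
U=\big\{z\in\Y:\ |\{i:z_i\in G_i\}|\ge(\mu+\beta/2)m\big\}.
\]

Given $\phi$, each point $y$ independently chooses a line $x(y)$ through it, as follows. Let $I(y)=\{i:p_i=y_i\}$. If $|I(y)|\le m/50$, the slope of $x(y)$ is uniform among the words $\omega\in\Omega$ with $\omega_i=s_i$ for all $i\in I(y)$. Such words exist, by the choice of $\Omega$. Otherwise the slope is uniform in $\Omega$. We call $y$ \emph{tangent} if $x(y)\setminus U=\{y\}$.

To analyze this process, we reverse it and choose the line before the secret. For a line $x$ of slope $\omega$ and a point $y\in x$, define the \emph{planted law} $\Pi_{x,y}$ of $\phi$ as follows. The $p_i$ are independent and uniform. If $p_i=y_i$ then $s_i=\omega_i$, and otherwise $s_i$ is independent and uniform.

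\begin{lemma}\label{lem:swap}
Fix a point $y$. The law of $(x(y),\phi)$ is within total variation distance $\delta$ of the law of $(x,\phi)$, where $x$ is a uniform line through $y$ and $\phi\sim\Pi_{x,y}$.
\end{lemma}
\begin{proof}
In both experiments the $p_i$ are independent and uniform. The set $I=I(y)$ has expected size $\beta m$, so $|I|>m/50$ with probability at most $e^{-m/5000}\le\delta$.

Condition on values of the $p_i$ for which $|I|\le m/50$. The restriction $\Omega\to\F_q^I$ is linear and onto, so all its fibers have the same size. Hence, in both experiments, the pair formed by the slope $\omega$ and the vector $s$ is uniform on $\{(\omega,s)\in\Omega\times\F_q^m:\omega_I=s_I\}$.
\end{proof}

The next lemma is the heart of the construction. Planting a line moves its points into $U$, except for the one at which it is planted, and leaves every other point almost certainly outside.

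\begin{lemma}\label{lem:score}
Under the uniform law of $\phi$, each point lies in $U$ with probability at most $\delta$. Under $\Pi_{x,y}$:
\begin{enumerate}[(i),nosep]
\item each $z\in x\setminus\{y\}$ lies in $U$ with probability at least $1-\delta$;
\item every other point $z$, including $y$, lies in $U$ with probability at most $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under either law, the $m$ events $z_i\in G_i$ are independent. Under the uniform law each has probability $\mu$. In projection $i$, the two laws differ only on the event $p_i=y_i$, which has probability $\beta$ under both.

Consider that event. If $z_i$ and $y_i$ have the same abscissa, then $z_i\notin G_i$ whatever the slope. Otherwise, $z_i\in G_i$ has conditional probability $1/q$ under the uniform law, and $\mathbf 1[z_i\in x_i]$ under the planted law. Therefore
\[
\Pi_{x,y}[z_i\in G_i]=
\begin{cases}
\mu+\beta\big(\mathbf 1[z_i\in x_i]-1/q\big)&\text{if the abscissas of $z_i$ and $y_i$ differ,}\\
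\mu&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:plane}, the expected number of indices with $z_i\in G_i$ is
\begin{itemize}[nosep]
\item at least $\mu m+\frac{15}{16}(1-\frac1q)\beta m\ge(\mu+\frac34\beta)m$ if $z\in x\setminus\{y\}$;
\item exactly $\mu m$ if $z=y$;
\item at most $(\mu+\frac18\beta)m$ if $z\notin x$.
\end{itemize}
In each case, and under the uniform law, the mean lies on the claimed side of the threshold $(\mu+\beta/2)m$, at distance at least $\beta m/4$. Hoeffding's inequality bounds the error probability by $e^{-2(\beta/4)^2m}=\delta$.
\end{proof}

\begin{corollary}\label{cor:tangent}
Under $\Pi_{x,y}$, we have $x\setminus U=\{y\}$ with probability at least $1-1/t$. In the original process, each point is tangent with probability at least $1-2/t$.
\end{corollary}
\begin{proof}
Take a union bound over the $t$ points of $x$, use $t\delta\le1/t$, and then apply Lemma~\ref{lem:swap}.
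\end{proof}

We also need to know that the chosen lines cannot be guessed, even given the secret.

\begin{lemma}\label{lem:spread}
For every $\phi$ and every line $x$, the expected number of points $y$ with $x(y)=x$ is at most $1/t$.
\end{lemma}
\begin{proof}
Only the $t$ points of $x$ can choose it. Each picks its slope uniformly from a set of size at least $|\Omega|q^{-m/50}\ge q^{3m/100}\ge1/\delta$.
\end{proof}

\subsection{The poset and the hard distributions}

Each point $y$ gives two elements $y^0,y^1$, and each line $x$ gives two elements $x,x^*$. The only relations are
\[
y^0\prec x\quad\text{and}\quad y^1\prec x\qquad\text{for }y\in x.
\]
In particular, $x^*$ is isolated. The poset $P$ is the disjoint union of $t^2$ copies of this one. It has height two, and its size is at most $4t^2q^{3k+2}\le q^m$.

For $b\in\{0,1\}$ we define a random distribution $D_b$ on $P$. In each copy, independently, draw a secret $\phi$ and lines $x(y)$ as in Section~\ref{sec:hidden}. Also draw an independent fair bit $c_y$ for each point $y$. Then assign weights as follows.
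\begin{itemize}
\item A point $y$ is \emph{even} if $y\in U$ or $c_y=1$. The elements $(y^0,y^1)$ have weights $(1,1)$ if $y$ is even, and $(2,0)$ otherwise.
\item Each point $y$ also sends out a \emph{token} of weight $1$. The token goes to $x(y)$ if $y$ is tangent and $c_y=b$. Otherwise it goes to $x(y)^*$. The weight of $x$ or $x^*$ is the number of tokens it receives.
\end{itemize}
The total weight is always $Z=3t^2|\Y|$, and $D_b$ is the weight divided by $Z$. The starred elements serve to keep $Z$ constant. Splitting each point in two serves to make \CEVAL uninformative.

\begin{lemma}\label{lem:far}
The distribution $D_1$ is always monotone. With probability $1-o(1)$, the distribution $D_0$ is $\frac1{16}$-far from monotone.
\end{lemma}
\begin{proof}
An unstarred line $x$ can receive a token only from the unique point of $x\setminus U$. So its weight is $0$ or $1$. Suppose $b=1$ and $x$ receives a token from $y$. Then $c_y=1$, and the other points of $x$ lie in $U$. All points of $x$ are thus even, and every element below $x$ has weight $1$.

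Now let $b=0$. If $y$ is tangent and $c_y=0$, then $y^1\prec x(y)$, with weights $0$ and $1$. These pairs are disjoint. By Corollary~\ref{cor:tangent}, the expected fraction of such points in a copy is at least $1/2-1/t$. The $t^2$ copies are independent, so the overall fraction is at least $3/8$ with probability $1-o(1)$. Then \eqref{eq:pairs} gives distance at least $\frac12\cdot\frac38\cdot\frac13=\frac1{16}$.
\end{proof}

\subsection{An \texorpdfstring{$N^{\Omega(1)}$}{polynomial} (adaptive) lower bound}

We replace the oracles by three primitives.
\begin{itemize}[nosep]
\item $\textsc{Point}(j,z)$ tells whether the point $z$ is even in copy $j$.
\item $\textsc{Line}(j,x)$ returns the weights of $x$ and $x^*$ in copy $j$.
\item $\textsc{Token}()$ picks a uniform copy $j$ and a uniform point $y$. It returns $j$ and the element, $x(y)$ or $x(y)^*$, that holds the token of $y$. It does not return $y$.
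\end{itemize}
Each oracle call can be simulated with one primitive call. For \EVAL this is clear, since $Z$ is fixed. For \CEVAL, the elements strictly below an unstarred line always have total weight $2t$, and all other elements are minimal. For \SAMP, call \textsc{Token} with probability $1/3$. Otherwise, call \textsc{Point} on a uniform pair $(j,y)$, and output $y^0$ or $y^1$ in proportion to their weights.

\begin{lemma}\label{lem:indist}
For any algorithm making $Q$ primitive calls, the laws of its transcript under $D_0$ and $D_1$ are within total variation distance $2(Q^2/t^2+2Q/t)$.
\end{lemma}
\begin{proof}
By averaging, we may assume that the algorithm is deterministic. Fix $b$. We show that the transcript is within $Q^2/t^2+2Q/t$ of an \emph{ideal} transcript whose law does not depend on $b$.

\paragraph{Fresh copies.}
Generate each copy when a call first touches it. Halt the experiment if a \textsc{Token} call picks a copy that has already been touched. This happens with probability at most $Q^2/t^2$.

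Consider a \textsc{Token} call that picks an untouched copy. By Lemma~\ref{lem:plane}(i), a uniform point with a uniform line through it has the same law as a uniform line with a uniform point on it. So by Lemma~\ref{lem:swap}, at a cost of $\delta$ in total variation per call, we may generate the copy as follows:
\begin{enumerate}[nosep]
\item draw a uniform line $x$, which we call the \emph{exposed line} of the copy;
\item draw a uniform point $y\in x$, the \emph{sender}, and set $x(y)=x$;
\item draw $\phi\sim\Pi_{x,y}$, and then the other lines $x(y')$ and all the bits as usual.
\end{enumerate}
A copy first touched by \textsc{Point} or \textsc{Line} is generated as in the definition of $D_b$. It has no exposed line and no sender.

\paragraph{Ideal answers.}
In the same probability space, define the following answers.
\begin{itemize}[nosep]
\item \textsc{Token} returns $j$, together with $x$ if $c_y=b$ and with $x^*$ otherwise.
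\item $\textsc{Point}(j,z)$ answers ``even'' if $z$ lies on the exposed line of copy $j$. Otherwise it answers ``even'' exactly when $c_z=1$.
\item $\textsc{Line}(j,x')$ reports only the token already returned, if $x'$ is the exposed line of copy $j$. Otherwise it reports two zero weights.
\end{itemize}
The sender lies on the exposed line, so its bit $c_y$ is never used in a \textsc{Point} answer. Hence, whatever the senders, secrets and other lines are, the ideal answers are determined by uniform copy indices, uniform exposed lines, and independent fair bits. This has two consequences. First, the law of the ideal transcript does not depend on $b$. Second, given the entire ideal transcript, the sender, secret and other lines of each copy are still distributed as above, given the exposed line if there is one.

\paragraph{Comparing the answers.}
Condition on the ideal transcript, which fixes all $Q$ calls. The real answers to these calls equal the ideal ones unless one of the following occurs.
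\begin{enumerate}[(a),nosep]
\item The sender of a \textsc{Token} call is not tangent.
\item A \textsc{Point} call asks about the sender of its copy.
\item A \textsc{Point} call asks about a point of $U$ that is not on an exposed line of its copy.
\item A call $\textsc{Line}(j,x')$ has $x'=x(y')$ for a point $y'$ that is not the sender of copy $j$.
\end{enumerate}
Indeed, if (a) and (b) do not occur, then every queried point of an exposed line is in $U$, and so is even. If (c) does not occur, every other queried point $z$ is even exactly when $c_z=1$. If (d) does not occur, no queried line holds an unreported token.

For a single call, (a) has probability at most $1/t$ by Corollary~\ref{cor:tangent}. Event (b) has probability at most $1/t$, since the sender is uniform on the exposed line. Event (c) has probability at most $\delta$ by Lemma~\ref{lem:score}, and (d) at most $1/t$ by Lemma~\ref{lem:spread}. Counting also the cost $\delta\le1/t$ of regenerating a copy, each call contributes at most $2/t$.
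\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:far}, a $\frac1{16}$-tester accepts $D_1$ and $D_0$ with probabilities that differ by at least $1/3-o(1)$. By Lemma~\ref{lem:indist}, with $Q\le t/100$ queries the difference is less than $0.05$. So more than $t/100$ queries are needed.

Given a large $N$, take the largest admissible $m$ with $q^m\le N$. Pad $P$ to size $N$ with isolated elements of weight zero, which affects neither lemma. We have $N<q^{128m}$ and $t\ge e^{\beta^2m/16}/q$. Hence $t/100\ge N^c$, for instance with $c=2^{-71}$.
\end{proof}

\subsection{Consequences for other models}\label{sec:conseq}

\begin{corollary}
On the posets of Theorem~\ref{thm:main}, testing monotonicity takes $N^{\Omega(1)}$ queries in the Dual, \PCOND and \ICOND models. The same holds if the tester has Cumulative Dual access and may also condition on any set of size at most $N^{c/2}$.
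\end{corollary}
\begin{proof}
Intervals in a poset of height two have at most two elements. Simulate each conditional query on a set $S\ne P$ with $|S|$ \EVAL queries.
\end{proof}

In the relative-error model~\cite{CDH25}, the tester can query a Boolean function $f$ and draw uniform samples from $f^{-1}(1)$. It must reject if making $f$ monotone requires changing at least $\eps|f^{-1}(1)|$ values.

\begin{corollary}
For all large $N$ there is a poset on $N$ elements on which relative-error testing of monotonicity, with $\eps=3/16$, takes $N^{\Omega(1)}$ adaptive queries.
\end{corollary}
\begin{proof}
Keep only the elements $y^1$ and the unstarred lines, and let $f$ be their weight, which is $0$ or $1$. Pad as before. As in Lemma~\ref{lem:far}, $f$ is monotone when $b=1$. When $b=0$, with probability $1-o(1)$ it has $\frac38t^2|\Y|$ disjoint violations, while $|f^{-1}(1)|\le2t^2|\Y|$.

A query to $f$ is one primitive call. To sample from $f^{-1}(1)$, flip a fair coin. Either call \textsc{Token} and keep the result if it is unstarred, or pick a uniform pair $(j,y)$ and keep it if $y$ is even. Repeat until something is kept. The output is uniform on $f^{-1}(1)$. With probability $1-o(1)$, at least a third of all points are even, and then a sample costs at most $6$ calls in expectation. Markov's inequality and Lemma~\ref{lem:indist} finish the proof.
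\end{proof}

\paragraph{Open question.}
The proof relies on the tester never seeing two tokens from one copy. With unrestricted conditioning it can ask for as many as it likes, and the argument breaks down.

\begin{question}
Does testing monotonicity on some poset require $N^{\Omega(1)}$ unrestricted \COND queries?
\end{question}

\section{With conditional samples}\label{sec:cond}

We now prove Theorem~\ref{thm:upper}. Write $L_\tau=\{x:D(x)>\tau\}$, and set $\gamma=\eps/16$ and $\kappa=\gamma/\ln(N/\gamma)$.

\subsection{Choosing a level set}

Draw $z\sim D$ and a uniform $u\in(0,1)$, and let $\tau=uD(z)$. Then $\tau$ has density $|L_\tau|$. Let $\nu'(\tau)$ be the largest number of disjoint pairs $x\prec y$ with $D(x)\le\tau$ and $D(y)>(1+\gamma)\tau$. Call $(z,u)$ \emph{good} if
\[
u\ge\gamma,\qquad \nu'(\tau)\ge2\gamma|L_\tau|,\qquad \tau|L_\tau|\ge\kappa .
\]

\begin{lemma}\label{lem:good}
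If $D$ is $\eps$-far from monotone, then $(z,u)$ is good with probability at least $2\gamma$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:level} with $f=D$ gives $\int\nu(L_\tau)\,d\tau\ge8\gamma$. The difference $\nu(L_\tau)-\nu'(\tau)$ is at most the number of $y$ with $\tau<D(y)\le(1+\gamma)\tau$, and this number integrates to at most $\gamma$. So $\E[\nu'(\tau)/|L_\tau|]\ge7\gamma$. The ratio is at most $1$, so it is at least $2\gamma$ with probability at least $5\gamma$.

It remains to exclude three events. We have $\Pr[u<\gamma]=\gamma$ and $\Pr[\tau<\gamma/N]\le\gamma$. The probability that $\tau\ge\gamma/N$ and $\tau|L_\tau|<\kappa$ is at most $\int_{\gamma/N}^1(\kappa/\tau)\,d\tau=\gamma$.
\end{proof}

The tester does not know $\tau$, but it can compare elements with it when $u\ge\gamma$. Let $\psi(s)=s/(1+s)$. A query on $\{x,z\}$ returns $x$ with probability $\psi(D(x)/D(z))$. Estimate this probability to within $\gamma^2/100$, using the exact value $1/2$ if $x=z$. Label $x$ \emph{low} if the estimate is at most $\psi((1+\gamma/4)u)$, and \emph{high} if it is at least $\psi((1+3\gamma/4)u)$. Since $\psi'\ge1/9$ on $[0,2]$, an accurate estimate guarantees that
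\begin{equation}\label{eq:labels}
\begin{aligned}
D(x)\le\tau&\ \Rightarrow\ x\text{ is low}\ \Rightarrow\ D(x)<(1+\gamma/2)\tau,\\
D(x)>(1+\gamma)\tau&\ \Rightarrow\ x\text{ is high}\ \Rightarrow\ D(x)>(1+\gamma/2)\tau .
\end{aligned}
\end{equation}

\subsection{The algorithm}

\begin{algorithm}[ht]
\caption{\textsc{TestMonPoset}}
\begin{algorithmic}[1]
\For{$\lceil24/\gamma^2\rceil$ iterations}
\State Draw $z\sim D$ and a uniform $u\in(0,1)$. Skip the iteration if $u<\gamma$.
\State Draw and label $\lceil\sqrt N/\kappa\rceil$ samples. Let $\Gamma$ be the set of elements below some high sample.
\State If $\Gamma\ne\emptyset$, label $\lceil4\sqrt N/\gamma\rceil$ uniform elements of $\Gamma$. \Return \reject if one is low.
\EndFor
\State \Return \accept
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Imagine that all $N$ labels of each iteration are drawn as soon as $(z,u)$ is, and revealed on demand. With $O(\gamma^{-4}\log(N/\gamma))$ queries per label, they are all accurate, in all iterations, except with probability $1/10$. The total number of queries is $\tilde O(\sqrt N/\eps^7)$. Assume from now on that the labels are accurate. By \eqref{eq:labels}, the tester rejects only when it has found a violated pair.

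Suppose that $D$ is $\eps$-far and $(z,u)$ is good, and let $a=|L_\tau|$. Fix $\nu'(\tau)\ge2\gamma a$ disjoint pairs as in the definition of $\nu'$. The upper element of each pair has probability more than $\kappa/a$. It is therefore sampled with probability at least $1-e^{-\sqrt N/a}\ge1/(2\sqrt a)$.

Let $K$ be the number of upper elements sampled, so that $\E K\ge\gamma\sqrt a$. The indicators are negatively correlated, so $\operatorname{Var}K\le\E K$. By the Paley--Zygmund inequality, $K\ge\gamma\sqrt a/2$ with probability at least $\gamma/8$.

In that case $\Gamma$ contains at least $K$ elements outside $L_\tau$, all of them low, and at most $a$ other elements. The fraction of low elements is at least $K/(2a)\ge\gamma/(4\sqrt N)$, and one is found with probability at least $1/2$. By Lemma~\ref{lem:good}, each iteration rejects with probability at least $\gamma^2/8$. The overall error is at most $e^{-3}+1/10<1/3$.
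\end{proof}

\paragraph{Open question.}
The exponents in Theorems~\ref{thm:main} and~\ref{thm:upper} are far apart. What is the correct exponent for the Dual model?

\section{With \EVAL access}\label{sec:eval}

In this section the domain is $[n]$ with its usual order, and we prove Theorem~\ref{thm:eval}. The first round builds a function $V$ that dominates $D$, and has small total mass, whenever $D$ is monotone. The second round samples from $V$. It checks that $V$ covers the mass of $D$, and it spot-checks the order in the spirit of~\cite{EKK00}.

\begin{algorithm}[ht]
\caption{\textsc{TestMonEnvelope}}
\begin{algorithmic}[1]
\State Set $B=\lceil2+\eps\sqrt{\log n}\,\rceil$ and $r=\lceil640B/\eps^2\rceil$. Query $D(B^j)$ for all $j\ge0$ with $B^j\le n$.
\State Let $V(x)=D(B^j)$ for $B^j\le x<B^{j+1}$, and $W=\sum_{x\in[n]}V(x)$. \Return \reject if $W\notin[1,B]$.
\State For $i\in[r]$, draw $x_i\sim V/W$ and a uniform $y_i\in[x_i]$. Query $f=\min(D,V)$ at both.
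\State\label{step:mass} \Return \reject if $\frac Wr\sum_i f(x_i)/V(x_i)<1-\eps/8$.
\State\label{step:order} \Return \reject if $f(y_i)<f(x_i)$ for some $i$. Otherwise \Return \accept.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
If $W\le B$, the variable $Wf(x_i)/V(x_i)$ lies in $[0,B]$ and has mean $\|f\|_1\le1$. Its variance is thus at most $B$. By Chebyshev's inequality, the average in Step~\ref{step:mass} is within $\eps/8$ of $\|f\|_1$ with probability at least $9/10$.

\paragraph{Completeness.}
If $D$ is monotone, then $D(x)\le V(x)\le D(\lceil x/B\rceil)$ for all $x$. Summing gives $1\le W\le B$. Moreover $f=D$, so Step~\ref{step:mass} passes with probability at least $9/10$, and Step~\ref{step:order} always passes.

\paragraph{Soundness.}
Let $D$ be $\eps$-far, and assume $W\in[1,B]$. If $\|f\|_1<1-\eps/4$, then Step~\ref{step:mass} rejects with probability at least $9/10$. Otherwise $\|D-f\|_1\le\eps/4$, and Lemma~\ref{lem:level} gives $\int\dist(A_\tau)\,d\tau\ge3\eps/4$, where $A_\tau=\{f>\tau\}$.

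Call $x$ \emph{bad} if $f(y)<f(x)$ for more than an $\eps/4$ fraction of the $y\in[x]$. Fix $\tau$, and let $v$ be the largest element of $A_\tau$ that is not bad, or $0$ if there is none. At most $\eps v/4$ elements of $[v]$ lie outside $A_\tau$. In particular $|A_\tau|\ge v/2$. All elements of $A_\tau$ beyond $v$ are bad. Comparing $A_\tau$ with $[v]$, we get
\[
\dist(A_\tau)\le\tfrac\eps2|A_\tau|+|\{x\in A_\tau:x\text{ is bad}\}| .
\]
Integrating over $\tau$ shows that $\sum_{x\text{ bad}}f(x)\ge\eps/4$. Since $V\ge f$, each $x_i$ is bad with probability at least $\eps/(4B)$. So each pair $(x_i,y_i)$ causes rejection with probability at least $\eps^2/(16B)$, and Step~\ref{step:order} rejects with probability at least $1-e^{-40}$.

\paragraph{Query complexity.}
The tester makes $O(\log n/\log B+B/\eps^2)$ queries. Let $\lambda=\eps^2\log n$, so that $\log B=\Theta(\log(2+\lambda))$. We have $B/\eps^2\le3/\eps^2+(\log n)/\sqrt\lambda$. The last term is at most $1/\eps^2$ if $\lambda\le1$, and is $O(\log n/\log(2+\lambda))$ otherwise.
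\end{proof}

Canonne~\cite[Section 5.3]{Can15}, using a construction of Har-Peled, shows that $\Omega(\log n/\log\log n)$ \EVAL queries are needed for some absolute constant $\eps_0>0$. Combining the two bounds settles the dependence on $n$.

\begin{corollary}
For every fixed $\eps\le\eps_0$, testing monotonicity on $[n]$ takes $\Theta(\log n/\log\log n)$ \EVAL queries. In particular, the $\Omega((\log n)/\eps)$ lower bound conjectured in~\cite{Can15} is false.
\end{corollary}

\end{document}
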